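\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rems}[teo]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}

\title{\bf The Resolvent Algebra:\\ Which Potentials Induce a Dynamics?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
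\maketitle

\begin{abstract}
\noindent
Buchholz and Grundling showed that their resolvent algebra is invariant under
the time evolution of a particle, and of an infinite oscillator chain, when the
potential is continuous and vanishes at infinity. Here this sufficient condition
is replaced by necessary and sufficient ones. We decide invariance for all
uniformly continuous, possibly unbounded, potentials added to any quadratic
Hamiltonian, both in every finite dimension and on infinite graphs of bounded
degree. For the chain the condition is that $V(x)/x$ converges as
$|x|\to\infty$. We also decide it for all bounded measurable potentials on the
line and for sums of homogeneous potentials in any dimension. In particular, no
polynomial potential of degree greater than two preserves the algebra.
\end{abstract}

\section{Introduction}

A C*-algebra can describe the observables of a quantum system only if the time
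evolution maps it into itself. The Weyl algebra fails this test already for
$H=P^2+V(Q)$ with bounded integrable $V$ \cite{FV}. Buchholz and Grundling
\cite{BG} therefore introduced the algebra generated by the resolvents of the
canonical operators. They proved that its regular representations are faithful
and that it does carry interacting dynamics. For real $V\in C_0(\R)$ it is
invariant under the evolution of $P^2+V(Q)$ \cite[Prop.~6.1]{BG}, and under that
of the infinite chain \cite[Prop.~7.1]{BG}
\begin{equation}\label{chain}
H=\sum_{l}(P_l^2+Q_l^2)+\sum_l V(Q_l-Q_{l+1}) .
\end{equation}

These two results have since been extended to many-body systems \cite{BG2},
anharmonic crystals with decaying potentials \cite{KM}, lattices of any
dimension \cite{Bu2} and point interactions \cite{Mo}. Buchholz
\cite[Sect.~6]{Bu2} also treated certain singular and unbounded potentials, and
showed that $(P^2+m^2)^{1/2}$ does not preserve the algebra. Kanda
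\cite{Ka1,Ka2} found obstructions caused by infinitely many degrees of freedom,
including an exact invariance criterion for finitely many $C_0$ perturbations of
a linear flow. This work leaves open which potentials are allowed, even for one
particle on the line.

We answer this question for large classes of potentials. As a preview, here are
the answers for the two models of \cite{BG}. A limit as $|x|\to\infty$ always
means a common limit at both ends of the line.

\begin{center}
\begin{tabular}{lll}
\hline
Model & Class of $V$ & The algebra is invariant iff\\
\hline
$P^2+V(Q)$ & uniformly continuous &
 $\lim_{|x|\to\infty}\big(V(x+a)-V(x)\big)$ exists for all $a$\\
$P^2+V(Q)$ & bounded measurable &
 all w*-limits of translates at infinity are constant\\
$P^2+V(Q)$ & polynomial & $\deg V\le 2$\\
chain \eqref{chain} & uniformly continuous &
 $\lim_{|x|\to\infty}V(x)/x$ exists\\
\hline
\end{tabular}
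\end{center}

\noindent
Thus decay plays no role for the chain: every bounded uniformly continuous
interaction is allowed, periodic ones included.

In Sect.~\ref{Basics} we fix notation and collect some tools. In
Sect.~\ref{Finite} we give the criterion for uniformly continuous potentials in
any finite dimension. Sect.~\ref{Rough} removes the continuity assumption on the
line, and Sect.~\ref{Growth} deals with faster than linear growth. In
Sect.~\ref{Infinite} we construct the dynamics of infinite systems with
unbounded, non-smooth interactions and decide when it preserves the resolvent
algebra. Sect.~\ref{Disc} states what remains open. The proofs are in
Sect.~\ref{Proofs}.

\section{Resolvent algebra and band limited operators}\label{Basics}

Let $\Xi=\R^n\times\R^n$ be the phase space, with points $z=(q,p)$, and let $X$
be the space of real linear forms on $\Xi$. For $f(q,p)=a\cdot q+b\cdot p$ put
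\[
\phi(f)=a\cdot Q+b\cdot P,\qquad R(f)=(i-\phi(f))^{-1},\qquad
W(f)=e^{i\phi(f)},\qquad z_f=(b,-a),
\]
where $Q,P$ are the position and momentum operators on $L^2(\R^n)$. The relation
$[\phi(f),\phi(f')]=i\sigma(f,f')$ defines the symplectic form. Since regular
representations are faithful \cite[Thm.~4.10]{BG}, the resolvent algebra
$\cR=\cR(X,\sigma)$ is the C*-algebra generated by the operators $g(\phi(f))$
with $g\in C_0(\R)$, $f\in X$. A selfadjoint operator $H$ \emph{induces a
dynamics} if $\alpha_t=\Ad e^{itH}$ maps $\cR$ into itself for all $t\in\R$.

Let $T_z=e^{i(p\cdot Q-q\cdot P)}$ and $\beta_z(A)=T_z^*AT_z$. Then
$\beta_z(\phi(f))=\phi(f)+f(z)$ and $\beta_{z_f}=\Ad W(f)$. The action $\beta$
preserves $\cR$ and is pointwise norm continuous on it. We use three known
facts.
\begin{itemize}
\item[(R1)] $\cR$ contains the compact operators. The closed two-sided ideal
$\cJ_f$ generated by $R(f)$ is the closure of $\cR\,R(f)$
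\cite[Thms.~5.4, 3.8]{BG}.
\item[(R2)] $\cR$ is the closed span of the operators $\int_E\mu(f)W(f)\,df$,
where $E\subset X$ is a subspace and $\mu\in L^1(E)$ \cite[Sect.~1]{GI}.
\item[(R3)] In an irreducible representation $\pi$, each $\pi(R(f))$ is zero or
injective, and $E_\pi=\{f\mid\pi(R(f))\ne0\}$ is a subspace. For
$f\in E_\pi\cap E_\pi^\perp$ one has $\pi(R(f))=(i-\varphi_\pi(f))^{-1}$ with
$\varphi_\pi$ real linear. The map $\pi\mapsto(E_\pi,\varphi_\pi)$ is a
bijection from the spectrum of $\cR$ onto the set of all such pairs
\cite[Prop.~4.7]{BG}, \cite[Prop.~3.3]{Bu1}.
\end{itemize}

The commutative counterpart of $\cR$ on a finite dimensional real space $Y$ is
the C*-algebra $\cG(Y)$ generated by the functions $g\circ f$ with
$g\in C_0(\R)$ and $f\in Y^*$ \cite{vN,GI}. It is the closed span of the
functions $u\circ L$ with $L:Y\to\R^k$ linear and $u\in C_0(\R^k)$. These
algebras are stable under composition with affine maps, and
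$\cG(\R)=\mathbb{C}+C_0(\R)$. Statement (R2) holds for $\cG(\Xi)$ with $e^{if}$
in place of $W(f)$.

A function has \emph{band} $r$ if its Fourier transform is supported in the
closed ball of radius $r$. Let $\cB_r$ be the weakly closed space of bounded
operators $A$ for which all matrix elements of $z\mapsto\beta_z(A)$ have band
$r$. Such functions and operators are called \emph{band limited}. As for any
spectral subspaces, $\cB_r\cB_{r'}\subset\cB_{r+r'}$, and $A\in\cB_r$ satisfies
$\|\beta_z(A)-A\|\le r|z|\,\|A\|$. Moreover $A$ enlarges the spectral support of
a vector by at most $r$ with respect to $Q$, and by at most $r|f|$ with respect
to $\phi(f)$. Smoothing by $\rho*A=\int\rho(z)\beta_z(A)\,dz$ shows that the
band limited elements are dense in $\cR$.

Let $H_0$ be the Weyl quantization of a real quadratic form on $\Xi$. Denote its
classical flow by $S_t$ and the position component of $S_tz$ by $q_t(z)$. For
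example, $q_t(z)=q+2tp$ if $H_0=P^2$. The automorphisms
$\alpha^0_t=\Ad e^{itH_0}$ map $\phi(f)$ to $\phi(f\circ S_t)$. They preserve
$\cR$ and multiply bands by a factor which is locally bounded in $t$.

Potentials are real Borel functions on $\R^n$. Put
$\omega_V(r)=\sup_{|x-y|\le r}|V(x)-V(y)|$, and say that $V$ has \emph{bounded
increments} if $\omega_V(1)<\infty$. This covers all bounded and all uniformly
continuous potentials. Such a $V$ is the sum of a smooth Lipschitz function and
a bounded one. Hence $H=H_0+V(Q)$ is essentially selfadjoint on $C_c^\infty$, by
Nelson's commutator theorem \cite[Thm.~X.37]{RS} with comparison operator
$P^2+Q^2+1$. We write
\[
V_s=\alpha^0_s(V(Q)),\qquad \gamma_t=\alpha_t\circ\alpha^0_{-t},
\]
and denote Weyl quantization by $\Op$. Operator integrals are taken in the strong
topology.

\begin{lem}\label{Band}
\begin{itemize}
\item[(i)] On bounded functions $F$ on $\Xi$ of a fixed band, the norms
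$\|F\|_\infty$ and $\|\Op F\|$ are equivalent, and $\Op F\in\cR$ iff
$F\in\cG(\Xi)$.
\item[(ii)] If $V$ has bounded increments and $A\in\cB_r$, then $[V(Q),A]$,
defined on compactly supported vectors, satisfies
\[
\|[V(Q),A]\|\le C_n(1+r)\,\omega_V(1)\,\|A\| .
\]
The map $A\mapsto[V(Q),A]$ is strongly continuous on bounded subsets of $\cB_r$,
and
\begin{equation}\label{Duhamel}
\gamma_t(A)=A+i\int_0^t\gamma_s([V_s,A])\,ds .
\end{equation}
\end{itemize}
\end{lem}

Part (i) is an elementary case of the correspondence between functions and
operators developed in \cite{We}, and in \cite{vN} for the resolvent algebra.

\section{Dynamics of finite systems}\label{Finite}

The first observation is that invariance is a linear condition on the potential.
For band limited $A$ put $D_t(A)=i\int_0^t[V_s,A]\,ds$.

\begin{pro}\label{Linear}
Let $V$ be bounded or uniformly continuous. Then $H_0+V(Q)$ induces a dynamics
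iff
\begin{equation}\label{D}
D_t(A)\in\cR\quad\text{for all $t\in\R$ and all band limited $A\in\cR$.}
\end{equation}
\end{pro}

For bounded $V$, sufficiency is the Dyson series argument of \cite{BG,Bu2}, cf.\
also \cite[Sect.~2.1]{Ka2}. For the Weyl algebra, Fannes and Verbeure \cite{FV}
derived the analogue of \eqref{D} from invariance for all coupling constants.
Here one coupling constant is enough.

Condition \eqref{D} can be checked on the unperturbed classical trajectories.
Define
\[
\Phi_t(z)=\int_0^tV(q_s(z))\,ds,\qquad F_{t,w}(z)=\Phi_t(z+w)-\Phi_t(z).
\]

\begin{teo}\label{Main}
Let $H_0$ be any quadratic Hamiltonian and let $V$ be uniformly continuous on
$\R^n$. Then $H_0+V(Q)$ induces a dynamics on $\cR$ iff
\begin{equation}\label{C}
(1+f^2)^{-1}F_{t,z_f}\in\cG(\Xi)\quad\text{for all } t\in\R,\ f\in X .
\end{equation}
\end{teo}

In particular it is sufficient that
\begin{equation}\label{Cstar}
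F_{t,w}\in\cG(\Xi)\quad\text{for all } t\in\R,\ w\in\Xi .
\end{equation}
For the free particle and for the oscillator on the line, the criterion can be
evaluated completely.

\begin{teo}\label{Explicit}
Let $V$ be uniformly continuous and $H=H_0+V(Q)$.
\begin{itemize}
\item[(i)] If $V(\cdot+a)-V\in\cG(\R^n)$ for all $a\in\R^n$, then \eqref{Cstar}
holds and $H$ induces a dynamics, whatever $H_0$ is. For $H_0=P^2$ this
condition is also necessary.
\item[(ii)] If $H$ induces a dynamics, then $V(x)=b\cdot x+o(|x|)$ as
$|x|\to\infty$, for some $b\in\R^n$. For $n=1$ and $H_0=P^2+\kappa Q^2$ with
$\kappa\ne0$, this condition implies \eqref{Cstar}, so it is also sufficient.
\end{itemize}
\end{teo}

\begin{rems}
(a) Part (i) covers any finite number of particles in harmonic traps and
constant electric and magnetic fields, with uniformly continuous pair potentials
whose increments vanish at infinity.

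(b) The answer depends on $H_0$. The operator $P^2+\cos Q$ induces no dynamics,
whereas $P^2+\kappa Q^2+\cos Q$ does for every $\kappa\neq0$. The potential
$|x|$ is excluded for every $H_0$.
\end{rems}

\section{Potentials without continuity}\label{Rough}

For one particle on the line, all bounded potentials can be classified.

\begin{teo}\label{Bounded}
Let $V\in L^\infty(\R)$ be real. Then $P^2+V(Q)$ induces a dynamics iff every
w*-limit point of the translates $V(\cdot+x)$ as $|x|\to\infty$ is a constant
function.
\end{teo}

For example, the sign function is allowed, and $\cos(|x|^\nu)$ with $\nu>0$ is
allowed iff $\nu\ne1$. One might expect likewise that Theorem~\ref{Explicit}(i)
extends to all bounded $V$ on $\R^n$ if its condition is imposed on the
mollifications of $V$. This is false for $n=2$, because of Bragg reflection at
high momenta.

\begin{pro}\label{Spectator}
There is a bounded smooth $V$ on $\R$ whose translates tend to zero at infinity
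in the w*-topology, so that $P^2+V(Q)$ induces a dynamics, but for which
$P_1^2+P_2^2+V(Q_1)$ induces none.
\end{pro}

So invariance can be destroyed by adding a particle which does not interact at
all.

\section{Potentials of faster growth}\label{Growth}

Beyond linear growth we use the ideal structure of $\cR$ in place of
perturbation theory.

\begin{lem}\label{Ideals}
For each automorphism $\alpha$ of $\cR$ there is a dimension preserving
automorphism $E\mapsto E^\alpha$ of the lattice of subspaces of $X$ such that
$\alpha(\cJ_f)=\cJ_{f'}$ whenever $(\R f)^\alpha=\R f'$.
\end{lem}

Say that $V$ \emph{has order $m$} if there is an open ball $\Omega\subset\R^n$
such that, as $k\to\infty$, the functions $k^{-m}V(kx)$ converge in
$C^2(\overline\Omega)$ to a non-constant function $V^{(m)}$. This restricts $V$
only in a cone.

\begin{teo}\label{NoGo}
Let $V\in L^2_{\rm loc}(\R^n)$, and suppose that some selfadjoint extension $H$
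of the operator $P^2+V(Q)$ on $C_c^\infty(\R^n)$ induces a dynamics.
\begin{itemize}
\item[(i)] $V$ does not have any order $m>2$.
\item[(ii)] Let $V=V_1+V_2$, where $V_1\in C^2$ has bounded second derivatives
and $V_2$ is uniformly continuous. Then $V=U+o(|x|^2)$ for a quadratic form $U$,
and $V_1-U$ does not have any order $m\in(1,2)$. If $U=0$, then $V$ is uniformly
continuous.
\end{itemize}
\end{teo}

Hence for the potentials in (ii) which are $o(|x|^2)$, uniform continuity is
itself necessary, and Theorem~\ref{Explicit}(i) gives the full answer. We also
obtain a classification with no restriction on growth or sign.

\begin{cor}\label{Homog}
Let $V$ be a finite sum of functions on $\R^n$ which are positively homogeneous
of positive degrees and $C^2$ away from the origin. A selfadjoint extension of
$P^2+V(Q)$ induces a dynamics iff the terms of degree $\ge1$ add up to a
polynomial of degree $\le2$.
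\end{cor}

Thus a polynomial is allowed iff its degree is at most two, and $c|x|^m$ with
$c\ne0$, $m>0$ is allowed iff $m<1$ or $m=2$.

\section{Infinite systems}\label{Infinite}

Let $\LL$ be a countable simple graph of bounded degree, with at least one bond
and with an orientation chosen for each bond. Every site $l$ carries a copy of
$L^2(\R^d)$ and a copy $H_{0,l}$ of one quadratic Hamiltonian $H_0$. For finite
$\Lambda\subset\LL$ let $\cH_\Lambda$ be the tensor product space and
$\cR_\Lambda$ the resolvent algebra on it. Put
\[
H_\Lambda=\sum_{l\in\Lambda}H_{0,l}
+\sum_{\text{bonds }(l,m)\text{ in }\Lambda}V(Q_l-Q_m),
\qquad \alpha_t^\Lambda=\Ad e^{itH_\Lambda}.
\]
Let $\cA$ be the C*-inductive limit of the algebras $B(\cH_\Lambda)$. The
resolvent algebra of the system is the inductive limit $\cR_\LL\subset\cA$ of
the $\cR_\Lambda$ \cite[Thm.~4.9]{BG}.

We first need the thermodynamic limit. The Lieb--Robinson bounds of
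\cite{NRSS,NSSSZ} concern bounded interactions, or harmonic ones with
perturbations obeying Fourier moment conditions. Our interactions may be both
unbounded and non-smooth. We handle them by smoothing the evolved observable at
one bond at a time.

\begin{teo}\label{Limit}
Let $V$ have bounded increments. For every $A\in B(\cH_{\Lambda_0})$ the norm
limit $\alpha_t(A)=\lim_{\Lambda\nearrow\LL}\alpha^\Lambda_t(A)$ exists, and it
extends to a one-parameter automorphism group of $\cA$. If $B$ acts at one site
of distance at least $2j$ from $\Lambda_0$, then
\[
\|[\alpha_t(A),B]\|\le4\,\|A\|\,\|B\|\,\frac{(C|t|)^j}{j!},\qquad|t|\le T,
\]
where $C$ depends only on $T$, $d$, $H_0$, $\omega_V(1)$ and the maximal degree.
\end{teo}

\begin{teo}\label{Lattice}
Let $V$ be uniformly continuous on $\R^d$. Then $\alpha_t(\cR_\LL)=\cR_\LL$ for
all $t$ iff $H_0$ and $V$ satisfy \eqref{Cstar} on $\Xi=\R^{2d}$. In particular:
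\begin{itemize}
\item[(i)] for $d=1$ and $H_0=P^2+Q^2$, this holds iff $V(x)/x$ converges as
$|x|\to\infty$;
\item[(ii)] for $H_0=P^2$, this holds iff $V(\cdot+a)-V\in\cG(\R^d)$ for all $a$.
\end{itemize}
\end{teo}

\section{Discussion}\label{Disc}

The resolvent algebra admits many more interactions than those vanishing at
infinity. Within the classes considered here, however, the potential must be
asymptotic to a polynomial of degree at most two. Quartic oscillators therefore
need a different algebra.

We have not obtained a criterion for every potential. Three cases remain. The
first is that of oscillating potentials of faster than linear growth which
escape Theorem~\ref{NoGo}, such as a nonzero quadratic form plus a remainder
which has no order and is not uniformly continuous. The second is that of
bounded potentials which are not uniformly continuous, outside the setting of
Theorem~\ref{Bounded}. For finite systems Proposition~\ref{Linear} is then exact
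but not explicit. The third is that of local singularities, for which
\cite{Bu2,Mo} give sufficient conditions.

\section{Proofs}\label{Proofs}

\subsection*{Proof of Lemma \ref{Band}}

(i) Let $F$ have band $r$. Bernstein's inequality and the
Calder\'on--Vaillancourt theorem give $\|\Op F\|\le C_r\|F\|_\infty$. Choose an
even Schwartz function $\rho$ such that $\hat\rho(f)=\int\rho(z)e^{if(z)}dz$ has
compact support and equals $1$ near the ball of radius $r$. Then
\[
F(z)=\int\rho(w)F(z+w)\,dw=(2\pi)^n\Tr\big(\Op(\rho)\,\beta_z(\Op F)\big).
\]
Since $\Op\rho$ is of trace class, this gives the reverse bound.

If $F\in\cG(\Xi)$, or $\Op F\in\cR$, approximate it by finite sums of the
integrals in (R2) and convolve with $\rho$. This fixes the limit, multiplies
each density $\mu$ by $\hat\rho$, and puts all approximants into one band, where
the two norms are equivalent. As $\Op(e^{if})=W(f)$, the last claim follows.

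(ii) Divide $\R^n$ into cubes of side $1+r$, with projections $\chi_m$,
$m\in\mathbb{Z}^n$. Then $A=\sum_{|j|_\infty\le1}A_j$, where
$A_j=\sum_m\chi_{m+j}A\chi_m$. Let $v_m$ be the value of $V$ at the centre of the
$m$-th cube and $V^\flat=\sum v_m\chi_m$. Both $\|V(Q)-V^\flat\|$ and
$|v_{m+j}-v_m|$ are at most $C(1+r)\omega_V(1)$, and
\[
[V^\flat,A_j]=\sum_m(v_{m+j}-v_m)\,\chi_{m+j}A\chi_m
\]
is an orthogonal sum. This proves the estimate.

Let $V^{[N]}=\max(-N,\min(V,N))$, so that $\omega_{V^{[N]}}\le\omega_V$. On a
compactly supported vector, $[V(Q),A]$ agrees with $[V^{[N]}(Q),A]$ for all
$A\in\cB_r$ once $N$ is large. This gives the strong continuity. It also shows
that the truncated commutators converge strongly and boundedly. The truncated
Hamiltonians converge on the core $C_c^\infty$, so their unitary groups converge
strongly. Hence \eqref{Duhamel}, which is standard for bounded potentials,
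passes to the limit.

\subsection*{Proof of Proposition \ref{Linear}}

For an interval $I$ let $D_I$ and $\Phi_I$ be defined by integration over $I$.
Let $\cT$ be the space of band limited Schwartz functions on $\R$. For later use
we introduce two conditions for a fixed $f\in X$:
\begin{itemize}
\item[$(D_f)$] $D_t(g(\phi(f)))\in\cR$ for all $t$ and all $g\in\cT$;
\item[$(C_f)$] $F_{t,z_f}\cdot(g\circ f)\in\cG(\Xi)$ for all $t$ and all
$g\in C_0(\R)$.
\end{itemize}
Fix an even band limited Schwartz function $\rho\ge0$ on $\R^n$ of integral one.
Put $\rho_\eps=\eps^{-n}\rho(\cdot/\eps)$ and $V^\eps=\rho_\eps*V$. If $V$ is
uniformly continuous, then $V^\eps$ is band limited and Lipschitz, and
$\|V^\eps-V\|_\infty\to0$. We have the following smoothing principle.

\medskip\noindent
\emph{Each of the conditions \eqref{D}, \eqref{Cstar}, $(D_f)$, $(C_f)$ holds
for a uniformly continuous $V$ iff it holds for all $V^\eps$.}
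\medskip

Each condition defines a linear space of uniformly continuous potentials which
is closed under uniform convergence. This space is translation invariant.
Indeed, with $w(s)=S_{-s}(a,0)$ we have
\[
V(q_s(z)+a)=V\big(q_s(z+w(s))\big),\qquad \alpha^0_s(V(Q+a))=\beta_{w(s)}(V_s).
\]
Freeze $w(s)$ at one of its values $w$ on a short interval $I$. The resulting
integrals are $\Phi_I(\cdot+w)$ and $\beta_wD_I\beta_{-w}$, which inherit the
condition in question. The error is $O\big(|I|\,\omega_V(C|I|)\big)$ in norm, so
the total error vanishes as a partition of $[0,t]$ is refined. Finally,
$V^\eps-V=\int\rho_\eps(a)\big(V(\cdot+a)-V\big)da$ is a Bochner integral in the
supremum norm. This proves the principle.

\emph{Sufficiency.} If $V$ is uniformly continuous we may assume that it is band
limited and Lipschitz, since the unitary groups for $V^\eps$ converge in norm.
Let $\theta$ be a real band limited Schwartz function with $\theta(0)=1$. The
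bounded functions $V\theta(\cdot/N)$ have a common band and a common Lipschitz
constant, and they converge to $V$ locally uniformly. By Lemma~\ref{Band}(ii)
there are therefore $K,C$ such that, for $|s|\le1$ and $A\in\cB_r$,
\[
[V_s,A]\in\cB_{r+K},\qquad\|[V_s,A]\|\le C(1+r)\|A\| .
\]
After $k$ iterations of \eqref{Duhamel} the remainder is at most
\[
\frac{(C|t|)^k}{k!}\prod_{j=0}^{k-1}(1+r+jK)\;\|A\| .
\]
It tends to zero for $|t|<\min(1,1/CK)$, an interval which does not depend on
$r$. If instead $V$ is bounded, the Dyson series converges for all $t$, and the
bounded maps $D_I$ preserve all of $\cR$.

In either case the $k$-th Dyson term is the integral of the bounded function
$i^k[V_{s_k},\dots[V_{s_1},A]\dots]$ over a simplex. Approximate the simplex in
measure by finite disjoint unions of boxes. The integral over a box is
$D_{I_k}\cdots D_{I_1}(A)$, which lies in $\cR$ for band limited $A\in\cR$. So
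$\gamma_t$, and hence $\alpha_t$, preserves $\cR$ for small $|t|$. The group law
extends this to all $t$.

\emph{Necessity.} Fix a band limited $A\in\cR$ and $T>0$. Consider the bounded
family of operators $B=[V_u,A']$, where $A'=\alpha^0_{-s}(A)$, $|s|\le T$ and
$|u|\le1$. We claim that $\|\gamma_\tau(B)-B\|\to0$ uniformly as $\tau\to0$. For
bounded $V$ this is obvious. For uniformly continuous $V$ we have
\[
\beta_z(B)-B=[\beta_z(V_u)-V_u,\beta_z(A')]+[V_u,\beta_z(A')-A'],
\]
whose norm is at most $C(\omega_V(C|z|)+|z|)$ by Lemma~\ref{Band}(ii). So, up to
any given error, the family is uniformly approximated by its smoothings, which
form a bounded subset of one $\cB_r$. On that subset
$\gamma_\tau-{\rm id}=O(\tau)$ by \eqref{Duhamel}. This proves the claim.

Inserting the claim into \eqref{Duhamel} gives, uniformly in $|s|\le T$,
\begin{equation}\label{short}
\alpha^0_s(\gamma_\tau-{\rm id})\alpha^0_{-s}(A)=D_{[s,s+\tau]}(A)+o(\tau).
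\end{equation}
The left side lies in $\cR$. Divide an interval $I\subset[-T,T]$ into pieces of
length $\tau$, sum \eqref{short} over them and let $\tau\to0$. This yields
$D_I(A)\in\cR$.

\subsection*{Proof of Theorem \ref{Main}}

Every $g\in C_c(\R)$ is the product of $(1+x^2)^{-1}$ and a function in
$C_c(\R)$. So \eqref{C} says that $(C_f)$ holds for all $f$. By
Proposition~\ref{Linear} it suffices to show that $(D_f)$ implies $(C_f)$ for
each $f$, and that all $(C_f)$ together imply \eqref{D}. By the smoothing
principle we may take $V$ band limited. Then $F_{t,w}$ is bounded and band
limited. Symplectic covariance of Weyl quantization gives
$\Op F_{t,w}=\int_0^t(\beta_w(V_s)-V_s)\,ds$, and hence
\begin{equation}\label{DW}
D_t(W(f))=-i\Op(F_{t,z_f})\,W(f).
\end{equation}
Fix $f\neq0$ and abbreviate $\underline g=g(\phi(f))$. We need a localized form
of Lemma~\ref{Band}(i).

\medskip\noindent
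\emph{Let $F$ be bounded and band limited. Then
$\Op(F)\,\underline g\in\cR$ for all $g\in C_0(\R)$ iff
$F\cdot(g\circ f)\in\cG(\Xi)$ for all $g\in C_0(\R)$.}
\medskip

Take $h(x)=\int\tilde h(\tau)e^{i\tau x}d\tau$ in $\cT$ with $h(0)=1$, and put
$h_k=h(\cdot/k)$. The Weyl symbol of $\Op(F)\,\underline{h_k}$ is
\[
G_k(z)=\int\tilde h(\tau)\,F\big(z-\tfrac{\tau}{2k}z_f\big)\,e^{i\tau f(z)/k}\,d\tau .
\]
The functions $G_k-F\cdot(h_k\circ f)$ have a common band and tend to zero
uniformly. If the first property holds, then $G_k\in\cG(\Xi)$ by
Lemma~\ref{Band}(i), and $G_k\cdot(g\circ f)\to F\cdot(g\circ f)$ uniformly. If
the second holds, the same lemma shows that the distance of
$\Op(F)\,\underline{h_k}$ from $\cR$ tends to zero, and
$\Op(F)\,\underline{h_k}\,\underline g\to\Op(F)\,\underline g$. This proves the
statement.

Assume $(D_f)$, and let $g\in\cT$, $h\in C_0(\R)$. Since also
$e^{ix}g\in\cT$, the Leibniz rule and \eqref{DW} give
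\[
-i\,\underline h\Op(F_{t,z_f})W(f)\,\underline g
=\underline h\,D_t\big(W(f)\underline g\big)-\underline h\,W(f)\,D_t(\underline g)\in\cR .
\]
By density, $\underline h\Op(F_{t,z_f})\,\underline g\in\cR$ for all
$g,h\in C_0(\R)$. If $g$ has compact support and $h=1$ on a large enough
interval, the factor $\underline h$ can be omitted, because $\Op F_{t,z_f}$ is
band limited. Now $(C_f)$ follows from the statement above.

Conversely assume all $(C_f)$, and let $g,h\in\cT$. By \eqref{DW},
\[
D_t(\underline g)\,\underline h
=-i\int\tilde g(\tau)\,\Op(F_{t,\tau z_f})\,W(\tau f)\,\underline h\;d\tau .
\]
The integrand is norm continuous, and it lies in $\cR$ by $(C_{\tau f})$. Taking
adjoints we also get $\underline g\,D_t(\underline h)\in\cR$. Hence
$D_t(\underline{gh})\in\cR$. So $D_t$ maps into $\cR$ the unital algebra $\cR_0$
generated by all $(gh)(\phi(f))$. This algebra is dense in $\cR$, is
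$\beta$-invariant and consists of band limited operators.

Let $A\in\cR$ be band limited. Choose a band limited Schwartz function $\zeta$
on $\Xi$ with $\zeta*A=A$, and $A_k\in\cR_0$ with $A_k\to A$. Since $D_t$ is
bounded on each $\cB_r$,
\[
D_t(A)=\lim_kD_t(\zeta*A_k)=\lim_k\int\zeta(z)\,D_t(\beta_z(A_k))\,dz\in\cR .
\]

\subsection*{Proof of Theorem \ref{Explicit}}

(i) We have $F_{t,w}(z)=\int_0^tv_s(q_s(z))\,ds$, where
$v_s=V(\cdot+q_s(w))-V$ is a norm continuous path in $\cG(\R^n)$. By
approximation it suffices to show that
\[
G(z)=\int_Iu(Lq_s(z))\,ds
\]
lies in $\cG(\Xi)$ for compact intervals $I$, linear $L$ and $u\in C_0$. This
function is continuous and factors through $\Xi/M$, where
$M=\{z\mid Lq_s(z)=0\text{ for all }s\}$. Let $z_k\to\infty$ in $\Xi/M$, and
pass to a subsequence with $z_k/|z_k|\to e$. By analyticity, $Lq_s(e)\ne0$ for
all but finitely many $s\in I$. So $G(z_k)\to0$ by dominated convergence. Thus
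$G\in C_0(\Xi/M)\subset\cG(\Xi)$.

For necessity when $H_0=P^2$, take $f(q,p)=a\cdot p$ in \eqref{C} and restrict
to $p=0$. The result is the function $t\,(V(q+a)-V(q))$.

(ii) For general $H_0$, the same choice of $f$ shows that
$F(q)=\Phi_t(q+a,0)-\Phi_t(q,0)$ lies in $\cG(\R^n)$. Hence there is a constant
$c(t,a)$ such that $F(kq)\to c(t,a)$ for almost all $q$ as $k\to\infty$. Indeed,
the generators have this property, and $F$ lies in the C*-algebra generated by
countably many of them.

As $|V(x)-V(y)|\le C(1+|x-y|)$, every sequence $k\to\infty$ has a subsequence
along which $V(kx)/k$ converges locally uniformly to a Lipschitz function
$V_\infty$ with $V_\infty(0)=0$. Then $\Phi_t(kq,0)/k$ converges locally
uniformly to $G_t(q)=\int_0^tV_\infty(q_s(q,0))\,ds$. Its difference quotient in
the direction $a$ with step $1/k$ is $F(kq)$. So $a\cdot\nabla G_t=c(t,a)$ as
distributions. Therefore $G_t$ is linear and independent of the subsequence, and
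the same holds for $V_\infty=\lim_{t\to0}G_t/t$. This is the first claim.

For the converse, note that linear potentials give constant $F_{t,w}$. By the
smoothing principle we may thus assume that $V=o(|x|)$ is smooth with $V'$
bounded. It suffices to prove that
\[
(w\cdot\nabla\Phi_t)(z)=\int_0^tV'(q_s(z))\,q_s(w)\,ds
\]
vanishes at infinity, for then $F_{t,w}\in C_0(\Xi)$. Let $z=\lambda_ke_k$ with
$\lambda_k\to\infty$ and $e_k\to e\ne0$. Since $\kappa\ne0$, the analytic
function $s\mapsto\dot q_s(e)$ is not identically zero. Small neighbourhoods of
its finitely many zeros contribute uniformly little. On each remaining interval
the integrand equals
\[
\frac{q_s(w)}{\dot q_s(e_k)}\;\frac{d}{ds}\Big[\lambda_k^{-1}V(\lambda_kq_s(e_k))\Big].
\]
The bracket tends to zero uniformly, and an integration by parts finishes the
proof.

\subsection*{Proof of Theorem \ref{Bounded}}

\emph{Necessity.} By Proposition~\ref{Linear} the bounded maps $D_t$ preserve
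$\cR$. Let $\chi_1,\chi_2\in C_c(\R)$ have disjoint supports, and choose
$g\in C_c(\R)$ with $g\chi_1=0$ and $g\chi_2=\chi_2$. For
$B=\chi_1(P)V(Q)\chi_2(P)$ we get
\[
i\int_0^t\alpha_s^0(B)\,ds=\chi_1(P)\,D_t(g(P))\,\chi_2(P)\in\cR .
\]
The integrand is norm continuous, so $B\in\cR$. As $|x|\to\infty$, the
translates $\beta_{(x,0)}(A)$ of any $A\in\cR$ converge strongly to a function of
$P$, as one sees on the generators. So for every w*-limit point $V_\infty$ the
operator $\chi_1(P)V_\infty(Q)\chi_2(P)$ commutes with $g(P)$, and hence is zero.
The Fourier transform of the bounded function $V_\infty$ is thus supported at
the origin, and $V_\infty$ is constant.

\emph{Sufficiency.} Choose a real Schwartz function $\zeta$ with $\hat\zeta=1$
near $0$. By hypothesis the increments of $\zeta*V$ vanish at infinity, so
$\zeta*V$ satisfies \eqref{D} by Theorem~\ref{Explicit}(i) and
Proposition~\ref{Linear}. As \eqref{D} is linear we may subtract $\zeta*V$. So
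assume that $\hat V=0$ near $0$ and that the translates of $V$ tend to zero in
the w*-topology. Put $A_h=\int h(s)V_s\,ds$. We prove:

\medskip\noindent
\emph{The operator $A_h\,g(\phi(f))$ is compact for $h\in L^1(\R)$,
$g\in C_0(\R)$ and $f\ne0$.}
\medskip

\noindent
The bounded derivations $D_t$ then map the generators of $\cR$ to compact
operators, and \eqref{D} follows from (R1).

By density assume that $g\in C_c$ and that
$\eta(\lambda)=\int h(s)e^{is\lambda}ds$ lies in $C_c^\infty$. Let $\Pi_N$ be the
projection onto $|P|\le N$. If $\zeta'$ is a Schwartz function whose Fourier
transform is $1$ near $[-2N,2N]$, then $\zeta'*V\in C_0(\R)$. So
$\Pi_NV(Q)\Pi_N=\Pi_N(\zeta'*V)(Q)\Pi_N$ is compact, and so is $\Pi_NA_h\Pi_N$.
Since $A_h$ changes the value of $P^2$ by a bounded amount, $\Pi_NA_h$ and
$A_h\Pi_N$ are compact too. This settles the case where $\phi(f)$ is a multiple
of $P$.

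Otherwise $\phi(f)$ is a multiple of some $\alpha^0_s(Q)$, and after shifting $h$
we may assume $\phi(f)=Q$. It remains to show that $(1-\Pi_{N_0})A_hg(Q)$ is
Hilbert--Schmidt for large $N_0$. Up to a constant, the kernel of $A_h$ from
position $y$ to momentum $u$ is the distributional pairing
\[
K(u,y)=\int\hat V(u-v)\,\eta(u^2-v^2)\,e^{-ivy}\,dv .
\]
Let $y\in{\rm supp}\,g$ and $N\le|u|\le2N$ with $N\ge N_0$. The test function is
the sum of two pieces, supported in $|v-u|\le C/N$ and in $|v+u|\le C/N$. The
first does not contribute, as $\hat V=0$ near $0$. The second, call it
$\varphi$, satisfies $|\varphi|+N^{-2}|\varphi''|\le C$. Write
$V=(1+x^2/N^2)\,w_N$. Then $\|w_N\|_2^2\le CN$ and
$\hat V=\hat w_N-N^{-2}\hat w_N''$. Moving the derivatives onto $\varphi$ and
using the Cauchy--Schwarz inequality gives
\[
|K(u,y)|^2\le\frac CN\int_{|\xi-2u|\le C/N}|\hat w_N(\xi)|^2\,d\xi,
\qquad\text{hence}\qquad
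\int_{N\le|u|\le2N}|K(u,y)|^2\,du\le\frac CN .
\]
Sum over $N=2^jN_0$ and integrate against $|g(y)|^2$. The Hilbert--Schmidt norm
is finite.

\subsection*{Proof of Proposition \ref{Spectator}}

Let $0\le\chi\in C_c^\infty(-1,1)$ with $\|\chi\|_2=1$, and put
\[
\chi_j(x)=\chi\big((x-4^j)/j^2\big),\qquad
V(x)=\sum_{j\ge1}\chi_j(x)\cos(2jx),\qquad
\psi_j^\pm(x)=j^{-1}e^{\pm ijx}\chi_j(x).
\]
The $\chi_j$ have disjoint supports, and integration by parts shows that the
translates of $V$ tend to zero in the w*-topology. The $\psi_j^\pm$ are unit
vectors with $\|(P\mp j)\psi_j^\pm\|\to0$ and $\|(P^2-j^2)\psi_j^\pm\|\to0$.
Therefore, uniformly in $0\le s\le1$,
\[
(\psi_j^-,V_s\psi_j^+)=(\psi_j^-,V(Q)\psi_j^+)+o(1)\longrightarrow
c=\tfrac12\textstyle\int\chi^3>0 .
\]
For two particles let $\Psi_j^\pm=\psi_j^\pm\otimes\psi_j^-$ and $A=g(P_1+P_2)$,
where $g\in\cT$ and $g(0)=1$. Then $A\Psi_j^+-\Psi_j^+\to0$ and
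$A^*\Psi_j^-\to0$, so $(\Psi_j^-,D_1(A)\Psi_j^+)\to ic$. On the other hand $P_1$
is concentrated near $\pm j$ in $\Psi_j^\pm$. So $(\Psi_j^-,B\Psi_j^+)\to0$ for
every band limited $B$, and hence for every $B\in\cR$. Thus $D_1(A)\notin\cR$,
and Proposition~\ref{Linear} applies.

\subsection*{Proof of Lemma \ref{Ideals}}

We work in the spectrum of $\cR$ with the hull--kernel topology. Let
$\Sigma_E=\{\pi\mid E_\pi=E\}$. By (R3) this is a single orbit of the continuous
action $\pi\mapsto\pi\circ\beta_z$. So it is connected and has a countable dense
subset. We claim that
\begin{equation}\label{closure}
\Sigma_{E'}\subset\overline{\Sigma_E}\quad\Longleftrightarrow\quad E'\subset E .
\end{equation}
The forward implication holds because each set $\{\pi\mid\pi(R(f))=0\}$ is
closed. For the converse we may assume that $E'=\{f\in E\mid f(z)=0\}$ for some
$z\in\Xi$, since the general case follows by iteration. We translate to
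infinity, as in \cite[Prop.~4.8]{BG}. For $\pi\in\Sigma_E$, the representations
$\pi\circ\beta_{kz}$ converge pointwise strongly, as $k\to\infty$, to a
representation $\pi_\infty$. It satisfies $\pi_\infty(R(f))=\pi(R(f))$ for
$f\in E'$ and $\pi_\infty(R(f))=0$ otherwise. The product of the $R(f)$ over a
basis of $E'$ has injective image under $\pi_\infty$. So this product is nonzero
in some irreducible representation which factors through $\pi_\infty$. That
representation lies in $\Sigma_{E'}\cap\overline{\Sigma_E}$. Since
$\overline{\Sigma_E}$ is $\beta$-invariant, \eqref{closure} follows.

The sets $Z_k=\{\pi\mid\dim E_\pi\le k\}$ are invariant under the homeomorphism
$\pi\mapsto\pi\circ\alpha^{-1}$, by downward induction on $k$. The complement of
$Z_{2n-1}$ is the only faithful point. Let $0<k<2n$. The sets $\Sigma_E$ with
$\dim E=k$ are open in $Z_k$, being defined by the nonvanishing of $R(f)$ on a
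basis of $E$. By \eqref{closure}, an open subset of $Z_k$ which contains a point
of $Z_{k-1}$ meets uncountably many of these disjoint open sets. So it has no
countable dense subset. Hence $Z_k\setminus Z_{k-1}$ consists exactly of the
points with a separable open neighbourhood in $Z_k$. This completes the
induction, and shows that the components $\Sigma_E$ of $Z_k\setminus Z_{k-1}$ are
permuted.

The resulting bijection $E\mapsto E^\alpha$ preserves dimension. By
\eqref{closure} it preserves inclusion in both directions. The ideal $\cJ_f$
corresponds to the open set $\bigcup_{E\ni f}\Sigma_E$, which gives the last
assertion.

\subsection*{Proof of Theorem \ref{NoGo}}

By Lemma~\ref{Ideals}, $\alpha_t(\cJ_f)=\cJ_{f_t}$, where $f_t$ is determined up
to a nonzero factor. By (R1), for any unit vectors $\Psi_k$,
\begin{equation}\label{escape}
R(f)\,e^{-itH}\Psi_k\to0\quad\Longleftrightarrow\quad R(f_t)\Psi_k\to0 .
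\end{equation}
For unit vectors $\psi_k$ in a compact set, the spectral theorem gives
\begin{equation}\label{tight}
R(f)\,T_{z_k}\psi_k\to0\quad\Longleftrightarrow\quad|f(z_k)|\to\infty .
\end{equation}
Fix a unit vector $\psi\in C_c^\infty(\R^n)$.

(i) Suppose that $V$ has order $m>2$. For $f$ in a fixed basis of $X$, a closed
rational ball $O\subset\Xi$ and a rational $c>0$, consider the closed set
\[
K(f,O,c)=\Big\{t\in\R\ \Big|\
\max_{z\in kO}\|R(f)e^{-itH}T_z\psi\|\ge c\ \text{ for all }k\in\N\Big\}.
\]
By Baire's theorem there is a time $t$ which lies on the boundary of none of
these countably many sets. Pick $e\in\Omega$ with $\nabla V^{(m)}(e)\ne0$. The
forms $f_t$ belonging to the basis span $X$, by Lemma~\ref{Ideals}. So one of
them satisfies $f_t(0,\nabla V^{(m)}(e))\ne0$, and there is a point
$z_0=(e,p_0)$ in its kernel. Choose $O\ni z_0$ so small that
$O\subset\Omega\times\R^n$ and
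\begin{equation}\label{kick}
f_t\big(q,\,p-\nabla V^{(m)}(q)\big)\ne0\quad\text{for all }(q,p)\in O .
\end{equation}
By \eqref{escape} and \eqref{tight}, $\|R(f)e^{-itH}T_z\psi\|$ is bounded away
from zero for $z\in\ker f_t$. So $t$ belongs to $K(f,O,c)$ for some $c$, and it
is an interior point. Put $\tau_k=k^{2-m}\to0$. For large $k$ there are then
points $z_k=k(x_k,y_k)\in kO$ with
\begin{equation}\label{lower}
\|R(f)\,e^{-itH}\Psi_k\|\ge c,\qquad\text{where }\Psi_k=e^{-i\tau_kH}T_{z_k}\psi .
\end{equation}

We compute $\Psi_k$ in a moving frame, as in Hepp's treatment of the classical
limit \cite{He}. Let $z(s)=(q(s),p(s))$ solve $\dot q=2p$, $\dot p=-\nabla V(q)$
with $z(0)=z_k$. On $k\Omega$ we have $|\nabla V|\le Ck^{m-1}$ and
$|\nabla^2V|\le Ck^{m-2}$. So for $0\le s\le\tau_k$ we have $|p(s)|\le Ck$ and
$q(s)=kx_k+o(k)$, and
\[
z(\tau_k)=k\big(x_k,\,y_k-\nabla V^{(m)}(x_k)\big)+o(k).
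\]
By \eqref{kick}, $|f_t(z(\tau_k))|\to\infty$. Put
\[
v_s(x)=V(q(s)+x)-V(q(s))-\nabla V(q(s))\cdot x,\qquad
\psi_s=\exp\Big(-i\int_0^sv_u\,du\Big)\psi .
\]
The $C^2$ norm of $v_s$ on the support of $\psi$ is $O(1/\tau_k)$. So the
$\psi_s$ have a fixed compact support and are bounded in $C^2$, uniformly in $k$
and $s\le\tau_k$. In particular they lie in a compact subset of $L^2$. The
vectors $T_{z(s)}\psi_s$ are in the domain of $H$, since $V$ is bounded near
their supports. For a suitable real phase $\vartheta(s)$, the equations of motion
give
\[
(H-i\partial_s)\,e^{i\vartheta(s)}T_{z(s)}\psi_s=e^{i\vartheta(s)}T_{z(s)}P^2\psi_s .
\]
The right side is bounded in norm. Hence
$\Psi_k=e^{i\vartheta(\tau_k)}T_{z(\tau_k)}\psi_{\tau_k}+O(\tau_k)$, and
$R(f_t)\Psi_k\to0$ by \eqref{tight}. By \eqref{escape} this contradicts
\eqref{lower}.

(ii) Here $P^2+V(Q)$ is essentially selfadjoint \cite[Thm.~X.38]{RS}. Let
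$\Theta_tz=(q(t),p(t))$ be the classical flow of $p^2+V_1(q)$. Since $\rho$ is
even, we still have $\|V^\eps-V\|_\infty\to0$. The function
$\nabla V^\eps-\nabla V_1$ is bounded, and so are all derivatives of $V^\eps$ of
order $\ge2$. For such potentials the evolution of $H^\eps=P^2+V^\eps(Q)$ acts
continuously on Schwartz space \cite{Fu}. With $\Psi(t)=e^{-itH^\eps}T_z\psi$ put
\[
N(t)=\|(Q-q(t))\Psi(t)\|^2+\|(P-p(t))\Psi(t)\|^2 .
\]
As $|\nabla V^\eps(x)-\nabla V_1(q)|\le C_\eps(1+|x-q|)$, the Heisenberg
equations give $|\dot N|\le C_\eps(1+N)$. So $N(t)$ is bounded uniformly in $z$,
and the vectors $T_{\Theta_tz}^*\Psi(t)$, $z\in\Xi$, form a relatively compact
set. Since $e^{-itH^\eps}\to e^{-itH}$ in norm, the same holds with $H$ in place
of $H^\eps$. Now \eqref{escape} and \eqref{tight} give, for all sequences $z_k$,
\begin{equation}\label{classical}
|f(\Theta_tz_k)|\to\infty\quad\Longleftrightarrow\quad|f_t(z_k)|\to\infty .
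\end{equation}

Every sequence $k\to\infty$ has a subsequence along which $k^{-2}V_1(kx)$
converges locally in $C^1$ to a function $U$ with Lipschitz gradient and
$U(0)=0$. Then $k^{-1}\Theta_t(kz)\to\Theta_t^Uz$, where $\Theta^U$ is the flow
of $p^2+U(q)$. By \eqref{classical},
\begin{equation}\label{kernel}
f_t(z)=0\quad\Longrightarrow\quad f(\Theta^U_tz)=0 .
\end{equation}
By Lemma~\ref{Ideals}, the forms $f$ for which $f_t$ vanishes on
$M=\R^n\times\{0\}$ make up a subspace of dimension $n$. Its annihilator $M_t$
has dimension $n$, contains $\Theta^U_tM$, and does not depend on the
subsequence.

Let $U'$ be the limit along any other subsequence, possibly the same one. Let
$e_1,\dots,e_n$ be the standard basis of $\R^n$. For small $t$ the vectors
$\Theta^U_t(e_j,0)$ form a basis of $M_t$. So
\[
\Theta_t^{U'}(x,0)=\sum_jc_j(t)\,\Theta_t^U(e_j,0)
\]
with differentiable $c_j$ and $c_j(0)=x_j$. Differentiate at $t=0$. The position
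components give $\dot c_j(0)=0$, and then the momentum components give
$\nabla U'(x)=\sum_jx_j\nabla U(e_j)$. Taking $U'=U$ shows that $U$ is a
quadratic form, and the general case then shows $U'=U$. Hence $V=U+o(|x|^2)$.

The flow $\Theta^U_t=S_t$ is now linear, so $f_t$ is a multiple of $f\circ S_t$
by \eqref{kernel}. Thus \eqref{classical} implies:
\begin{equation}\label{strip}
f\circ\Theta_t\ \text{ is bounded on }\ \ker(f\circ S_t),\quad\text{for all }f,t .
\end{equation}

Suppose that $Y=V_1-U$ has order $m\in(1,2)$. Pick $0\ne e\in\Omega$ with
$\nabla Y^{(m)}(e)\ne0$, and let $z=(e,0)$. For small $t$, variation of constants
gives
\[
k^{1-m}\big(\Theta_t(kz)-kS_tz\big)\longrightarrow
w_t=-\int_0^tS_{t-s}\big(0,\nabla Y^{(m)}(q_s(z))\big)\,ds .
\]
As $w_t=-t\,(0,\nabla Y^{(m)}(e))+o(t)$, the vectors $w_t$ and $S_tz$ are
independent for small $t>0$. A form $f$ with $f(S_tz)=0\ne f(w_t)$ contradicts
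\eqref{strip}.

Finally let $U=0$. Apply \eqref{strip} to the components of $p$. For fixed $t$ it
shows that $p(t)$ is bounded over all initial points $(x,0)$. By Gronwall's
inequality, $|q(s)-x|\le Cs^2|\nabla V_1(x)|$ for $0\le s\le1$, and therefore
\[
|p(t)+t\,\nabla V_1(x)|\le Ct^3|\nabla V_1(x)| .
\]
For small $t>0$ this shows that $\nabla V_1$ is bounded. So $V$ is uniformly
continuous.

\subsection*{Proof of Corollary \ref{Homog}}

Collect terms of equal degree, and suppose that a dynamics is induced. By
Theorem~\ref{NoGo}(i) the highest degree is at most $2$. Apply
Theorem~\ref{NoGo}(ii) with $V_2=\chi V$, where $\chi\in C_c^\infty$ equals $1$
near the origin. It shows that the term of degree $2$ is a quadratic form $U$,
and that no term has degree in $(1,2)$. So $V-U$ is uniformly continuous. By
Theorem~\ref{Explicit}(ii) for $H_0=P^2+U(Q)$, the term of degree $1$ is linear.

Conversely, under the stated condition $V-U$ is uniformly continuous with
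increments in $\mathbb{C}+C_0(\R^n)$. So the selfadjoint extension is unique and
Theorem~\ref{Explicit}(i) applies.

\subsection*{Proof of Theorem \ref{Limit}}

Let $0\le t\le T$; negative times are treated in the same way. Assume first that
$V$ is bounded. All constants will depend on $V$ only through $\omega_V(1)$.

We work in a large finite volume. For a set $\FF$ of bonds let $\alpha_t^\FF$ be
the evolution with interaction on the bonds of $\FF$. Put
$A_t^\FF=\alpha^0_{-t}\alpha^\FF_t(A)$, where $\alpha^0$ is the uncoupled
evolution. Then
\[
\tfrac{d}{dt}A^\FF_t=i[K(t),A^\FF_t],\qquad K(t)=\sum_{b\in\FF}V_b(t),\qquad
V_{(l,m)}(t)=\alpha^0_{-t}\big(V(Q_l-Q_m)\big).
\]
We use the standard fact that a solution of $\dot B_t=i[K'(t),B_t]+Y_t$ with
$B_0=0$ satisfies $\|B_t\|\le\int_0^t\|Y_s\|\,ds$ whenever $K'$ is bounded,
selfadjoint and strongly continuous.

Let $\EE_l$ be the conditional expectation which evaluates the site $l$ in a
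fixed vector state, and put $\delta_l(B)=\|B-\EE_lB\|$. For a bond $b=(l,m)$ put
$\EE_b=\EE_l\EE_m$. Then $\|B-\EE_bB\|\le\delta_l(B)+\delta_m(B)$, and $\EE_bB$
commutes with all operators on $b$. Let $N(b)$ consist of the two sites of $b$
and their neighbours. The main step is the following estimate.

\medskip\noindent
\emph{If $b\in\FF$ does not meet $\Lambda_0$, then}
\begin{equation}\label{bond}
\|A_t^\FF-A_t^{\FF\setminus\{b\}}\|\le C\int_0^t\Delta(s)\,ds,\qquad
\Delta(s)=\sum_{k\in N(b)}\delta_k(A_s^\FF).
\end{equation}

Write $A_t=A_t^\FF$, and let $\beta_z$, $z\in\R^{4d}$, translate the two sites of
$b$. Then
\[
\tfrac d{dt}\beta_z(A_t)=i[K(t),\beta_z(A_t)]
+i\beta_z\big([K(t)-\beta_{-z}(K(t)),A_t]\big).
\]
Only the bonds which meet $b$ contribute to $K-\beta_{-z}(K)$. Each contributes
an increment of $V$, which acts on that bond and has norm at most $C(1+|z|)$. So
the last term has norm at most $C(1+|z|)\Delta(t)$. Average over $z$ with a band
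limited Schwartz probability density $\zeta$. The operator
$\tilde A_t=\zeta*A_t$ satisfies
\[
\tfrac d{dt}\tilde A_t=i[K(t),\tilde A_t]+Y_t,\qquad\tilde A_0=A,\qquad
\|Y_t\|\le C\Delta(t).
\]
Hence $\|\tilde A_t-A_t\|\le C\int_0^t\Delta$. Furthermore
\[
\|[V_b(t),\tilde A_t]\|=\|[V_b(t),\zeta*(A_t-\EE_bA_t)]\|\le C\Delta(t)
\]
by Lemma~\ref{Band}(ii) for the two sites of $b$; its proof is unaffected by the
other tensor factors. So $\tilde A_t$ also solves the equation with generator
$K-V_b$ up to an error $C\Delta(t)$. This gives
$\|\tilde A_t-A_t^{\FF\setminus\{b\}}\|\le C\int_0^t\Delta$, and \eqref{bond}
follows.

Let $l$ have distance at least $2$ from $\Lambda_0$. If all bonds at $l$ are
removed from $\FF$, the evolved operator acts trivially at $l$. Remove them one
at a time and apply \eqref{bond}. This bounds $\delta_l(A_t^\FF)$ by a bounded
number of terms $C\int_0^t\delta_k(A_s^{\FF'})\,ds$, where $\FF'\subset\FF$ and
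$k$ has distance at most $2$ from $l$. Starting from $\delta_l\le2\|A\|$,
induction on $j$ gives, for all $\FF$,
\[
\delta_l(A_t^\FF)\le2\|A\|\,\frac{(Ct)^j}{j!}\qquad
\text{if }{\rm dist}(l,\Lambda_0)\ge2j .
\]
This yields the commutator bound in finite volume. With \eqref{bond} it also
yields
\begin{equation}\label{tail}
\|\alpha_t^\FF(A)-\alpha_t^{\FF\setminus\{b\}}(A)\|\le
2\|A\|\,\frac{(Ct)^{j+1}}{(j+1)!}\qquad\text{if }{\rm dist}(b,\Lambda_0)\ge2j+1 .
\end{equation}

Both bounds extend to unbounded $V$, since the evolutions for $V^{[N]}$ converge
strongly and $\omega_{V^{[N]}}\le\omega_V$. The number of bonds within a given
distance of $\Lambda_0$ grows at most exponentially. So the bounds \eqref{tail}
are summable over $b$, and the net $\alpha_t^\Lambda(A)$ is Cauchy. The limit is
isometric and extends to $\cA$. Multiplicativity, the group law and the
commutator bound pass to the limit.

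\subsection*{Proof of Theorem \ref{Lattice}}

Write the points of the phase space of $\Lambda$ as $z=(z_l)_{l\in\Lambda}$. For
the total interaction in $\Lambda$, the functions in Theorem~\ref{Main} are
\begin{equation}\label{sum}
F^\Lambda_{t,w}(z)=\sum_{\text{bonds }(l,m)\text{ in }\Lambda}
F_{t,\,w_l-w_m}(z_l-z_m).
\end{equation}
If \eqref{Cstar} holds for $V$, it therefore holds in every $\Lambda$. By
Theorem~\ref{Main}, $\alpha^\Lambda_t$ preserves $\cR_\Lambda$, and by
Theorem~\ref{Limit}, $\alpha_t$ preserves $\cR_\LL$.

Conversely let $\cR_\LL$ be invariant. Fix a bond $(l,m)$, let $\Lambda$ consist
of $l$ and its neighbours, and let $A\in\cR_{\{l\}}$ be band limited. In the
proof of \eqref{short}, the operators $B$ and their smoothings act on $\Lambda$.
So only the bonds which meet $\Lambda$ enter the estimates, and \eqref{short}
holds uniformly in all volumes containing $\Lambda$. It thus holds for the
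infinite system, and as before $D_t(A)\in\cR_\LL\cap B(\cH_\Lambda)$.

This intersection is $\cR_\Lambda$. Indeed, the product of the $\EE_k$ over
$k\notin\Lambda$ fixes $B(\cH_\Lambda)$. It maps $W(f)$ to $c(f)W(f')$, where
$f'$ is the part of $f$ in $\Lambda$ and $c$ is bounded and continuous. A linear
surjection maps integrable densities to integrable densities. So by (R2) this
conditional expectation maps $\cR_\LL$ into $\cR_\Lambda$.

Thus the finite system $\Lambda$ satisfies $(D_f)$ for every $f$ supported at
$l$. By the proof of Theorem~\ref{Main} it satisfies $(C_f)$. The vector $z_f$ is
supported at $l$, where its value $w\in\R^{2d}$ is arbitrary. Restrict to the
subspace on which all $z_k$ with $k\ne m$ vanish. There $f=0$, and \eqref{sum}
reduces to $F_{t,w}(-z_m)$ plus a constant. This proves \eqref{Cstar}.

Statements (i) and (ii) follow from Theorem~\ref{Explicit}, which shows that in
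these two cases \eqref{Cstar} is equivalent to the stated conditions.

\end{document}
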